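\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{2n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dbot}{d_{\mathrm{bot}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Id}{Id}

\title{A Short Proof of the Approximation Theorem\\
for Generating Function Barcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haim-Kislev and Karin showed that the generating function barcode of a
compactly supported Hamiltonian diffeomorphism of $\RR^{2n}$ can be
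approximated by a finite algorithm. We give a short proof of their theorem.
Two straight-line homotopies reduce the problem to a cube in the fibre, taken
relative to some of its faces, after which the exact and the sampled
filtrations are interleaved by inclusions. The proof also improves the error
bound by a factor equal to the number of composed maps, and makes its constant
independent of their supports.
\end{abstract}

\section{Introduction and main results}

Since the work of Polterovich and Shelukhin \cite{PS}, barcodes have served as
invariants of Hamiltonian diffeomorphisms. For a compactly supported
Hamiltonian diffeomorphism $\varphi$ of $\RR^{2n}$, a barcode $\cB(\varphi)$
can be defined in finite-dimensional terms, through the generating functions of
Viterbo \cite{Vit} and the homology groups of Traynor \cite{Tr}. Every such
$\varphi$ is a product of $C^1$-small maps, and each factor is described by one
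function on $\RR^{2n}$. Haim-Kislev and Karin proved that finitely many values
of these functions suffice to compute $\cB(\varphi)$ to any given accuracy.

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{thm:intro}
Let $\varphi=\varphi_N\circ\dots\circ\varphi_1$, where the $\varphi_j$ are
$C^1$-small compactly supported Hamiltonian diffeomorphisms of $\RR^{2n}$.
Given $\varepsilon>0$, an algorithm computes, from finitely many values of the
generating functions of the $\varphi_j$, a barcode within bottleneck distance
$\varepsilon$ of $\cB(\varphi)$. When $n$, $N$ and bounds on the supports and
$C^1$-norms are fixed, its running time is polynomial in $1/\varepsilon$.
\end{theorem}

We reprove this theorem together with its quantitative form
\cite[Theorem 3.1]{HK}. Suppose that the factors are supported in the ball of
radius $R$, move points by at most $T$, and have their generating functions
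sampled on $\frac1m\ZZ^{2n}$. The error bound in \cite{HK} is
$C(R)\sqrt n\,TN^2/m$. Theorem \ref{thm:main} below gives $\sqrt n\,TN/m$.

The only earlier proof we know is the original one. It cuts off a generating
function of $\varphi$ with explicit estimates, and restricts it to a ball
outside which it is exactly quadratic, by a sequence of Morse-theoretic
deformations. It then compares balls with lattice complexes, and carries the
filtration through the resulting homotopy equivalences and a quotient map
\cite[Sections 3.2--3.6]{HK}.

Our observation is that one never has to reach the region where the function is
quadratic. Once a fibre coordinate exceeds $NT$ in absolute value, the function
is \emph{monotone} in that coordinate. This alone allows us to restrict to a
cube, by two straight-line homotopies (Lemma \ref{lem:cube}). The cut-off takes
place outside the cube, so it enters neither the algorithm nor the estimates.
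The new domain is itself a cubical complex, so there is no domain to
approximate and the interleaving maps are inclusions. Finally, we choose the
mesh of the complex independently of that of the samples, which saves the
factor $N$.

As in \cite{HK}, we begin with Chekanov's composition formula \cite{Ch90} and a
standard cut-off, and end with a matrix reduction. The cube with its
distinguished faces is a fibrewise index pair, of the kind used by Conley and
Zehnder \cite{CZ} and by Chaperon \cite{Ch84} to find periodic orbits.
Approximating the barcode of a function on a compact cubical complex is a
familiar use of stability \cite{CEH}; see \cite{DW,JK}. Besides elementary
topology, we quote only the facts which make $\cB(\varphi)$ well defined and the
stability theorem.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the definition of $\cB(\varphi)$. Section
\ref{sec:algo} states the quantitative theorem, describes the algorithm and
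contains all the proofs.

\section{Preliminaries}\label{sec:prelim}

Homology has coefficients in $\ZZ_2$. We write $|\cdot|$ for the Euclidean norm
and $|\cdot|_\infty$ for the maximum norm.

\subsection{Generating functions}

To $\varphi\in\Ham_c(\RR^{2n})$ one associates the Lagrangian
\[
L_\varphi=\bigl\{\bigl((Q,p),(P-p,\,q-Q)\bigr):(Q,P)=\varphi(q,p)\bigr\}
\subset T^*\RR^{2n}.
\]
It agrees with the zero section outside a compact set, so it extends over
$\Sph=\RR^{2n}\cup\{\infty\}$. A smooth function $S(x,\xi)$ on
$\RR^{2n}\times\RR^d$ \emph{generates} $\varphi$ if $0$ is a regular value of
$\partial_\xi S$ and $L_\varphi=\{(x,\partial_xS):\partial_\xi S=0\}$. For
$d=0$ this means that
\begin{equation}\label{eq:small}
\varphi(q,p)=(Q,P)\iff (P-p,\,q-Q)=\nabla S(Q,p).
\end{equation}
A function satisfying \eqref{eq:small} exists whenever
$\|D\varphi-\Id\|\le\frac12$ everywhere \cite[Lemma 9.2.1]{MS}; this is the
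only role of $C^1$-smallness. If $\varphi$ is supported in the ball of radius
$R$ about the origin, \eqref{eq:small} shows that $\nabla S=0$ outside this
ball. We always fix the additive constant so that $S$ vanishes there.

A generating function is a \emph{normalized GFQI} (generating function
quadratic at infinity) if it equals a nondegenerate quadratic form $\cQ(\xi)$
outside a compact subset of $\RR^{2n}\times\RR^d$. It then extends to
$E=\Sph\times\RR^d$ by $S(\infty,\xi)=\cQ(\xi)$.

\subsection{Generating function barcode}

\begin{definition}[\cite{Tr,HK}]
Let $S$ be a normalized GFQI of $\varphi$ whose quadratic form has index $k$,
and put $E^t=\{S\le t\}\subset E$. Fix a sufficiently negative number $a$. The
\emph{GF-barcode} $\cB(\varphi)$ is the barcode of the persistence module
\[
V_t(\varphi)=H_{*+k}(E^t,E^a)\quad(t\ge a),\qquad V_t(\varphi)=0\quad(t<a),
\]
whose structure maps are induced by inclusions.
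\end{definition}

The barcode depends neither on $a$ nor on $S$. The latter is a consequence of
the Viterbo--Th\'eret uniqueness theorem \cite{Vit,Th}; see
\cite[Lemma 3.6]{Tr}.

Two persistence modules $V,W$ are \emph{$\varepsilon$-interleaved} if there are
morphisms $V_t\to W_{t+\varepsilon}$ and $W_t\to V_{t+\varepsilon}$ whose two
compositions are the structure maps. A module is \emph{q-tame} if
$V_s\to V_t$ has finite rank for all $s<t$. Such a module has a barcode (its
persistence diagram), which is the usual one if the module is a finite sum of
interval modules.

\begin{theorem}[Stability, \cite{CSGO}]\label{thm:stab}
The barcodes of $\varepsilon$-interleaved q-tame modules are at bottleneck
distance $\dbot\le\varepsilon$.
\end{theorem}

We shall see that $V(\varphi)$ is q-tame, so no nondegeneracy assumption on
$\varphi$ is needed. In \cite{HK} the spaces $V_t$ are redefined at critical
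values of $S$ to make the module semicontinuous. Since regular values are
dense, the two modules are $\delta$-interleaved for every $\delta>0$, and
$\dbot$ does not distinguish them.

\section{The approximation algorithm}\label{sec:algo}

We count arithmetic operations, comparisons, roundings and look-ups of input
values at unit cost.

\begin{theorem}\label{thm:main}
Let $R,T>0$, and let $\varphi_1,\dots,\varphi_N\in\Ham_c(\RR^{2n})$ be supported
in the ball of radius $R$ about the origin, with
$\|\varphi_j-\Id\|_{C^0}\le T$ and with generating functions
$S_j:\RR^{2n}\to\RR$. Let $m\in\mathbb N$ and $\varepsilon\ge\sqrt n\,TN/m$.
There is an algorithm which, from the values of the $S_j$ on
$\frac1m\ZZ^{2n}$, computes a barcode $\cB$ with
\[
\dbot\bigl(\cB,\cB(\varphi_N\circ\dots\circ\varphi_1)\bigr)\le\varepsilon
\]
in $O\bigl((2M+1)^{6nN}\bigr)$ operations, where
$M=\lceil 56\,nNT(R+4N^2T)/\varepsilon\rceil$ and the implied constant is
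absolute.
\end{theorem}

Throughout the proof, $\varphi=\varphi_N\circ\dots\circ\varphi_1$ and
\[
k=n(N-1),\qquad \rho=NT,\qquad b=R+4N\rho,\qquad\text{so that}\quad
M\ge 56\,n\rho b/\varepsilon .
\]
By \eqref{eq:small}, $|\nabla S_j|\le T$, and $S_j(z)=0$ for $|z|\ge R$. In
particular the input is a finite table. The case $N=1$ is allowed; the fibre is
then a point and the sets $A$ and $L$ below are empty.

\subsection{Composition formula}

Take variables $q_1,\dots,q_N,p_0,\dots,p_{N-1}\in\RR^n$. Regard $x=(q_N,p_0)$
as the base variable and the rest as fibre variables, and put
$z_j=(q_j,p_{j-1})$.

\begin{lemma}[Chekanov's formula]\label{lem:comp}
The following function generates $\varphi$:
\[
F=\sum_{j=1}^N S_j(z_j)+\sum_{j=1}^{N-1}\langle p_j-p_0,\,q_{j+1}-q_j\rangle .
\]
\end{lemma}

\begin{proof}
Write $\nabla S_j=(\partial_1S_j,\partial_2S_j)$, and define
$q_0=q_1+\partial_2S_1(z_1)$ and $p_N=p_{N-1}+\partial_1S_N(z_N)$. Then
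$\partial_xF=(p_N-p_0,\,q_0-q_N)$, and for $1\le j<N$
\[
\partial_{q_j}F=\partial_1S_j(z_j)-(p_j-p_{j-1}),\qquad
\partial_{p_j}F=\partial_2S_{j+1}(z_{j+1})-(q_j-q_{j+1}).
\]
By \eqref{eq:small}, these fibre derivatives vanish exactly when
$(q_j,p_j)=\varphi_j(q_{j-1},p_{j-1})$ for $j=1,\dots,N$. So the set generated
by $F$ is $L_\varphi$. Likewise, the linearized equations say that
$(\delta q_j,\delta p_j)=D\varphi_j(\delta q_{j-1},\delta p_{j-1})$. Their
solutions are determined by $(\delta q_0,\delta p_0)$, and so form a space of
dimension at most $2n$. As there are $2k$ equations in $2n+2k$ unknowns, $0$ is
a regular value.
\end{proof}

Introduce fibre coordinates $\xi=(u,v)\in\RR^k\times\RR^k$ by
$v_j+u_j=p_j-p_0$ and $v_j-u_j=q_{j+1}-q_j$, for $1\le j<N$. With $u_0=v_0=0$
we obtain
\[
F=\cQ+g,\qquad \cQ=|v|^2-|u|^2,\qquad g=\sum_{j=1}^NS_j(z_j),\qquad
z_j=x+\Bigl(\sum_{i=j}^{N-1}(u_i-v_i),\ u_{j-1}+v_{j-1}\Bigr).
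\]
The function $g$ is bounded. The derivative of $z_j$ with respect to any scalar
coordinate of $(x,\xi)$ is zero or a unit vector, and
$|z_j-x|_\infty\le2N|\xi|_\infty$. Hence
\begin{gather}
\text{every first partial derivative of $g$ has absolute value at most $\rho$,}
\label{eq:lip}\\
g(x,\xi)=0\quad\text{whenever}\quad |x|_\infty\ge R+2N|\xi|_\infty .
\label{eq:supp}
\end{gather}

\subsection{Obtaining a GFQI}

Let $J=[-2\rho,2\rho]^{2k}$. Choose a smooth compactly supported function
$\chi:\RR^{2k}\to[0,1]$ with $\chi=1$ on $J$ and
$|\nabla\chi|\cdot\sup|g|<\rho$; any sufficiently dilated bump function will
do. Set
\[
S=\cQ+\chi(\xi)\,g .
\]
Let $\xi_\alpha$ be a scalar fibre coordinate. By \eqref{eq:lip} we have
$|\partial_{\xi_\alpha}(\chi g)|<2\rho$, whereas
$\partial_{\xi_\alpha}\cQ=\pm2\xi_\alpha$. Therefore
\begin{equation}\label{eq:mono}
|\xi_\alpha|\ge\rho\quad\Longrightarrow\quad
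\partial_{\xi_\alpha}S\ \text{ is nonzero and has the sign of }\
\partial_{\xi_\alpha}\cQ ,
\end{equation}
and the same is true of $F$. So the fibre derivatives of $S$ and of $F$ can
vanish only where $|\xi|_\infty<\rho$, and there $S=F$. Thus $S$ generates
$\varphi$. By \eqref{eq:supp}, $\chi g$ has compact support, so $S$ is a
normalized GFQI, of index $k$.

\subsection{GF homology on a cube}

In $E=\Sph\times\RR^{2k}$ consider the sets
\[
K=\Sph\times J,\qquad A=\{|u|_\infty\ge2\rho\},\qquad L=K\cap A,\qquad
K^t=K\cap E^t .
\]

\begin{lemma}\label{lem:cube}
The persistence module $V(\varphi)$ is isomorphic to
$t\mapsto H_{*+k}(K^t\cup L,\,L)$.
\end{lemma}

\begin{proof}
Take $a<-4k\rho^2-\sup|g|$, so that $E^a\subset A$. For $t<a$ we have
$K^t\subset L$, and both modules vanish. For $t\ge a$ we show that the
inclusions
\[
(E^t,\,E^a)\ \hookrightarrow\ (E^t\cup A,\,A)\ \hookleftarrow\ (K^t\cup L,\,L)
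\]
are homotopy equivalences of pairs. This suffices, because they commute with
the inclusions obtained by increasing $t$.

Let $c_r:\RR^k\to[-r,r]^k$ be the map which truncates each coordinate to
$[-r,r]$. For $\lambda>0$ define
\[
\pi(x,u,v)=\bigl(x,\ c_{2\rho}(u),\ c_{2\rho}(v)\bigr),\qquad
\psi(x,u,v)=\bigl(x,\ u+\lambda(u-c_\rho(u)),\ c_{2\rho}(v)\bigr).
\]
Join each of these maps to the identity by the straight-line homotopy in the
fibres.

The homotopy from the identity to $\pi$ fixes $K$ and preserves $A$. Outside
$A$ it moves only coordinates of $v$. It moves them towards zero and keeps
their absolute values at least $2\rho$, so $S$ does not increase, by
\eqref{eq:mono}. It is therefore a deformation retraction of $(E^t\cup A,A)$
onto $(K^t\cup L,L)$.

The homotopy from the identity to $\psi$ moves $v$ in the same way. It moves a
coordinate of $u$ only if its absolute value exceeds $\rho$, and then away from
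zero. So it preserves $A$ and, by \eqref{eq:mono}, every sublevel set of $S$.
On $A$, some coordinate of $u$ ends with absolute value at least $\lambda\rho$,
whence
\[
S\circ\psi\le4k\rho^2-\lambda^2\rho^2+\sup|g|\le a\quad\text{on }A
\]
for large $\lambda$. Then $\psi$ maps $(E^t\cup A,A)$ to $(E^t,E^a)$, and is a
homotopy inverse of the left inclusion.
\end{proof}

\subsection{Step 1 -- The cell complex}

Let $D=[-b,b]^{2n}$. Identify $\Sph$ with $\partial(D\times[0,1])$ by a
homeomorphism which sends $x\in D$ to $(x,1)$. Such a homeomorphism exists
because, in each of the two spheres, the complement of the interior of $D$ is a
closed disc bounded by $\partial D$. Then $K=\partial(D\times[0,1])\times J$,
and $S|_K$ becomes
\[
f(x,s,\xi)=\cQ(\xi)+s\sum_{j=1}^NS_j\bigl(z_j(x,\xi)\bigr).
\]
Indeed, over the top face $s=1$ both functions equal $F$, and over the other
faces both equal $\cQ$, by \eqref{eq:supp} and the choice of $b$.

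Divide each of the $2nN$ interval factors of $D\times J$ into $M$ equal parts,
and leave $[0,1]$ undivided. This makes $K$ a cubical complex with at most
$\nu=3(2M+1)^{2nN}$ cells, and $L$ a subcomplex. Cells are taken to be closed.

\subsection{Step 2 -- The filtration}

Let $[z]$ be a point of $\frac1m\ZZ^{2n}$ nearest to $z$. The function
\[
\tilde f(x,s,\xi)=\cQ(\xi)+s\sum_{j=1}^NS_j\bigl([z_j(x,\xi)]\bigr)
\]
can be evaluated from the input. Give each cell $\sigma$ a weight $w(\sigma)$,
the maximum of $\tilde f$ on its vertices. The cells of weight at most $t$ form
a subcomplex $K_t$. Put
\[
W_t=H_{*+k}(K_t\cup L,\,L).
\]

\begin{lemma}\label{lem:inter}
The persistence modules $V(\varphi)$ and $W$ are $\varepsilon$-interleaved.
\end{lemma}

\begin{proof}
Since $|\nabla S_j|\le T$ and $|z-[z]|\le\sqrt{2n}/(2m)$, we have
\[
|\tilde f-f|\le NT\frac{\sqrt{2n}}{2m}\le\frac{\varepsilon}{\sqrt2}.
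\]
On any one cell, $f$ equals either $F$ or $\cQ$. By \eqref{eq:lip}, the partial
derivatives of both on $D\times J$ are bounded by $\rho$ in the base directions
and by $5\rho$ in the fibre directions. Using $k\le nN$ and $4N\rho\le b$, we
see that the oscillation of $f$ on a cell is at most
\[
2n\cdot\rho\cdot\frac{2b}{M}+2k\cdot5\rho\cdot\frac{4\rho}{M}
\le\frac{14\,n\rho b}{M}\le\frac\varepsilon4 .
\]
As $\frac1{\sqrt2}+\frac14<1$, it follows that
$|f(y)-w(\sigma)|\le\varepsilon$ for every cell $\sigma$ and every
$y\in\sigma$. Hence
\[
K^t\subset K_{t+\varepsilon}\qquad\text{and}\qquad K_t\subset K^{t+\varepsilon}
\]
for all $t$. Add $L$ to these sets, take homology relative to $L$, and apply
Lemma \ref{lem:cube}.
\end{proof}

The lemma applies to every $\varepsilon>0$ once $m$ is large, and each $W_t$ is
finite-dimensional. So $V_s(\varphi)\to V_t(\varphi)$ factors through a
finite-dimensional space whenever $s<t$; that is, $V(\varphi)$ is q-tame.

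\subsection{Step 3 -- The barcode}

Up to the shift of degrees by $k$, the space $W_t$ is the homology of the chain
complex spanned by the cells $\sigma\not\subset L$ with $w(\sigma)\le t$. The
boundary of a cell is the sum of those of its facets which are not in $L$. The
barcode of such a complex is found by classical linear algebra
\cite{Bar,ELZ,ZC}. We include the argument for completeness.

\begin{lemma}\label{lem:reduce}
Let a chain complex over $\ZZ_2$ have a homogeneous basis of at most $\nu$
weighted elements, such that those of weight at most $t$ span a subcomplex
$C_t$ for each $t$. Then the barcode of $t\mapsto H_*(C_t)$ can be computed
from the boundary matrix and the weights in $O(\nu^3)$ operations.
\end{lemma}

\begin{proof}
Write $\langle c,e\rangle$ for the coefficient of a basis element $e$ in a
chain $c$. If $\partial=0$, the bars are $[w(e),\infty)$. Otherwise choose basis
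elements with $\langle\partial\tau,\sigma\rangle=1$ and $w(\tau)-w(\sigma)$
minimal, and put $e'=e+\langle\partial e,\sigma\rangle\tau$ for
$e\ne\sigma,\tau$. By minimality, $\partial\tau\in C_{w(\sigma)}$ and
$e'\in C_{w(e)}$. So the basis consisting of $\tau$, $\partial\tau$ and the
$e'$, with weights $w(\tau)$, $w(\sigma)$ and $w(e)$, defines the same
filtration. The $e'$ span
$\{c:\langle c,\sigma\rangle=\langle\partial c,\sigma\rangle=0\}$. This is a
subcomplex, whose boundary matrix has the entries
$\langle\partial e_1,e_2\rangle+
\langle\partial e_1,\sigma\rangle\langle\partial\tau,e_2\rangle$.
The complementary summand, spanned by $\tau$ and $\partial\tau$, contributes the
bar $[w(\sigma),w(\tau))$, which may be empty. Record it and repeat with the
$e'$. There are at most $\nu/2$ rounds, each of cost $O(\nu^2)$.
\end{proof}

The output $\cB$ of the algorithm is the barcode of $W$.

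\subsection{Error and complexity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:inter} and Theorem \ref{thm:stab} give
$\dbot(\cB,\cB(\varphi))\le\varepsilon$. One evaluation of $\tilde f$ costs
$O(nN^2)=O(\nu)$ operations, and there are at most $\nu$ cells, each with at
most $\nu$ vertices and facets. So the weights and the boundary matrix are
computed in $O(\nu^3)$ operations. By Lemma \ref{lem:reduce}, the total cost is
$O(\nu^3)=O\bigl((2M+1)^{6nN}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} with $m=\lceil\sqrt n\,TN/\varepsilon\rceil$. For
fixed $n,N,R,T$ the cost is $O(\varepsilon^{-6nN})$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}
Taking $\varepsilon=\sqrt n\,TN^2/m$ gives the error bound of
\cite[Theorem 3.1]{HK}, with $C=1$. That theorem also asserts that the cost
grows like $N^N$ when $\varepsilon,n,T,R$ are fixed. The estimate behind this
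phrase, obtained in \cite[Section 3.7]{HK}, is $O(m^{6nN}T^{6nN}N^{10nN})$,
which is $N^{O(N)}$. Our algorithm meets this estimate. Indeed, for this
$\varepsilon$ we have $2M+1\le c\,mN$ with $c=c(n,R,T)$, and
$(c/T)^{6nN}=O(N^{4nN})$. More directly, for fixed $\varepsilon,n,T,R$ we have
$M=O(N^3)$, so the cost is at most $N^{(18n+o(1))N}$.
\end{remark}

\begin{remark}
Exact samples are not required. If each is known up to an error
$\varepsilon/(25N)$, then $\tilde f$ changes by at most $\varepsilon/25$. Since
$\frac1{\sqrt2}+\frac14+\frac1{25}<1$, the proof of Lemma \ref{lem:inter} is
unaffected.
\end{remark}

\end{document}
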